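\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zb}{{\bar z}}
\newcommand{\db}{\bar\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Stable bundles over a real curve, by convexity]
{The Narasimhan--Seshadri theorem over a real algebraic curve, by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


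\begin{abstract}
We give a short proof of the theorem of Biswas, Huisman and Hurtubise
identifying polystable real and quaternionic bundles on a real curve with
unitary representations of an extended orbifold fundamental group. The
classical Narasimhan--Seshadri theorem is not assumed. The required metric is
obtained from the Hahn--Banach theorem, and is made invariant by averaging.
\end{abstract}

\maketitle

\section{Introduction}

Narasimhan and Seshadri \cite{NS} proved that the stable bundles on a compact
Riemann surface are those arising from irreducible unitary representations.
Their argument, recently streamlined by Nitsure \cite{Ni}, constructs the moduli
space of stable bundles, proves it connected, and shows that the unitary bundles
form an open and closed subset. After Atiyah and Bott \cite{AB} had recast the
result in terms of connections of constant central curvature, Donaldson
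\cite{Do} proved it by minimising a curvature functional, using Uhlenbeck's
compactness theorem and induction on the rank. Other analytic proofs, from
\cite{UY} to the recent \cite{WYY, FXYY}, solve a family of nonlinear elliptic
systems and then use stability to control the solutions.

Biswas, Huisman and Hurtubise \cite[Theorem 6.1]{BHH} extended the
correspondence to real and quaternionic bundles over a curve with an
anti--holomorphic involution; non--orientable surfaces had been considered
earlier by Wang \cite{Wa}. The proof in \cite{BHH} starts from the complex
theorem and uses the invariance of the Yang--Mills functional and of its
gradient flow. Schaffhauser \cite{S1, S2} gave a detailed treatment, again
building on the complex theory.

The aim of this paper is to prove the theorem of \cite{BHH} from the beginning,
with none of this machinery. Let $E$ have slope $\mu$. The equation ``the
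curvature of $h$ equals $\mu$'' is nonlinear in the metric $h$, but the
inequality ``the curvature of $h$ is at most $\mu$'' is linear. The Hahn--Banach
theorem and the Chern--Weil formula show in a few lines that this inequality
always has a non--zero distributional solution. The kernel of the solution is a
holomorphic subbundle, which must vanish if $E$ is stable, and the degree then
forces equality. Linearity also takes care of the involution, since one can add
a solution to its conjugate. Thus the bijection between bundles and
representations needs only the Hahn--Banach theorem, Weyl's lemma and basic
facts on subharmonic functions of one variable. Elliptic estimates and the
implicit function theorem enter afterwards, to show that it is continuous and
smooth.

Several ingredients are borrowed. Singular metrics defined by subharmonicity,
their regularisation, and the subharmonicity of their log--determinants come
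from Berndtsson and P\u aun \cite{BP} and Raufi \cite{Ra}. That such a metric is
smooth when its determinant is flat was observed by Cao and P\u aun \cite{CP}.
Producing positive currents by separation is familiar from Harvey and Lawson
\cite{HL} and Lamari \cite{La}. Closest to our starting point is the work of Du
and Xie \cite{DX}, who use first jets and convex separation to characterise
Griffiths positivity. What appears to be new is the existence statement of
Lemma \ref{exist}, and its combination with stability through Lemma
\ref{kernel}. The latter takes the place of the regularity theorem for weakly
holomorphic subbundles in \cite{UY}. No result of these papers is assumed.

Sections 2 and 3 contain standard material on curvature and holonomy. The metric
is constructed in Section 4, and the correspondence is stated and proved in
Section 5 (Theorem \ref{main}), for every genus, rank and degree and every type
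of real curve. The calculations of homotopy groups which follow it in \cite{BHH}
are a separate matter, and are not considered here.

\section{Real curves, vector bundles, and metrics}

\subsection{Real and quaternionic bundles}

Let $X$ be a compact connected Riemann surface with an anti--holomorphic
involution $\sigma$. Fix $\eps=\pm1$, a rank $n\geq1$ and a degree $k$, and put
$\mu=k/n$.

\begin{definition}
An \emph{$\eps$--bundle} is a holomorphic vector bundle $E$ over $X$ with an
anti--holomorphic, fibrewise antilinear map $\tau:E\to E$ covering $\sigma$,
such that $\tau^2=\eps$. It is \emph{real} if $\eps=1$ and \emph{quaternionic}
if $\eps=-1$. It is \emph{polystable} if $E$ is a direct sum of stable
holomorphic bundles of the same slope. Isomorphisms are required to commute with
$\tau$.
\end{definition}

Let $\M_\eps(n,k)$ be the set of isomorphism classes of polystable
$\eps$--bundles of rank $n$ and degree $k$. On a smooth pair $(E,\tau)$, an
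$\eps$--bundle structure is given by a $\db$--operator $D$ commuting with
$\tau$; we call $D$ simply an \emph{operator} on $(E,\tau)$. The polystable
operators carry the $C^\infty$ topology, and $\M_\eps(n,k)$ has the quotient
topology, all smooth types $(E,\tau)$ being taken together. We write $\End(E)$
for the space of all holomorphic endomorphisms of $E$.

\subsection{Curvature}

Choose an area form $\omega$ with $\sigma^*\omega=-\omega$ and
$\int_X\omega=2\pi$, and set $\Delta u=i\partial\db u/\omega$. For a Hermitian
metric $h$ on a holomorphic bundle $E$, with Chern connection $\nabla$ and
curvature $F_h$, define $K_h$ by $iF_h=K_h\omega$. Then
$\int_X\tr K_h\,\omega=2\pi\deg E$. We call $h$ \emph{Einstein} if
$K_h=\mu\cdot\mathrm{Id}$. Every local holomorphic section $s$ satisfies the
Bochner identity
\begin{equation}\label{bochner}
\Delta h(s,s)+\mu h(s,s)=|\nabla s|^2+h\big((\mu-K_h)s,s\big).
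\end{equation}

On a coordinate disk write $\omega=i\partial\db\phi$, and choose a holomorphic
frame, so that $h(s,s)=s^*hs$. We call $H=e^{\mu\phi}h$ the \emph{weighted
matrix} of $h$. Putting $R(H)=H_{z\zb}-H_\zb H^{-1}H_z$, we have
\begin{equation}\label{curv}
H^{-1}R(H)=(H^{-1}H_z)_\zb=\phi_{z\zb}\,(\mu-K_h).
\end{equation}
The trace of this is $(\log\det H)_{z\zb}$. The local forms
$i\partial\db\log\det H$ therefore patch together, and
\begin{equation}\label{degree}
\int_X i\partial\db\log\det H=2\pi(\mu\rk E-\deg E).
\end{equation}
This remains true, in the sense of currents, for a measurable metric with
$\log\det H$ locally integrable. Indeed, passing from a smooth metric to such a
metric adds a globally defined integrable function to $\log\det H$.

Now split the frame into its first $r$ vectors and the rest, and write
\begin{equation}\label{blocks}
H=\begin{pmatrix}A&B\\B^*&C\end{pmatrix},\qquad f=A^{-1}B,\qquad S=C-f^*Af>0.
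\end{equation}
For a block row $(x,y)$ one has
$$
(x,y)H^{-1}(x,y)^*=xA^{-1}x^*+(y-xf)S^{-1}(y-xf)^*.
$$
Take $(x,y)=(A_\zb,B_\zb)$, so that $y-xf=Af_\zb$. The upper left block of
$R(H)$ is then $R(H)_{11}=R(A)-Af_\zb S^{-1}(f_\zb)^*A$, and we obtain the Gauss
equation
\begin{equation}\label{gauss}
(\log\det A)_{z\zb}=\tr\big(A^{-1}R(H)_{11}\big)
+\big\|A^{1/2}f_\zb S^{-1/2}\big\|^2.
\end{equation}
Here and below, matrices carry the Hilbert--Schmidt norm.

\begin{prop}\label{easy}
A bundle with an Einstein metric is polystable, and a holomorphic map between
two such bundles is parallel. If two $\eps$--bundles with $\tau$--invariant
Einstein metrics are isomorphic, they are isometrically isomorphic.
\end{prop}

\begin{proof}
Let $F\subset E$ be a proper non--zero subbundle, and use frames whose first $r$
vectors span $F$. Since $R(H)=0$, equations \eqref{gauss} and \eqref{degree}
show that $F$ has slope at most $\mu$, with equality only if each $f$ is
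holomorphic. In that case $F^\perp=\{(-fy,y)\}$ is a holomorphic subbundle, and
$E=F\oplus F^\perp$ is a sum of Einstein bundles. Polystability follows by
induction.

If $E$ and $E'$ are Einstein, then $\Hom(E,E')$ is flat. A holomorphic section
$g$ thus satisfies $\Delta|g|^2=|\nabla g|^2$, and integration gives
$\nabla g=0$. If $g$ is an isomorphism of $\eps$--bundles and the metrics are
invariant, then $g(g^*g)^{-1/2}$ is a parallel isometry commuting with $\tau$.
\end{proof}

\section{The extended orbifold group and its unitary representations}

\subsection{The group}

Following \cite{BHH}, choose $p\in X$ with $p\neq\sigma(p)$, and put
$Y=X\setminus\{p,\sigma(p)\}$. Let $\Gamma^\circ$ be the group of all lifts of
$\mathrm{Id}_Y$ and of $\sigma$ to the universal cover $\widetilde Y$. Set
$\xi(\gamma)=0$ for lifts of the identity and $\xi(\gamma)=1$ for lifts of
$\sigma$.

Let $\theta$ be the argument of a coordinate centred at $p$. Fix a component of
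the preimage in $\widetilde Y$ of a small punctured disk about $p$, and let
$c\in\ker\xi$ be the deck transformation for which $c^{-1}$ acts on this
component by one positive turn. The \emph{extended orbifold fundamental group}
$\Gamma'$ is the quotient of $\Gamma^\circ$ by the relations
$$
\gamma c\gamma^{-1}=c^{(-1)^{\xi(\gamma)}}\qquad(\gamma\in\Gamma^\circ).
$$
Its quotient by $\langle c\rangle$ is the orbifold fundamental group of
$X/\sigma$. The subgroup $\langle c\rangle$ is called the centre in \cite{BHH}.
It is central in $\ker\xi$, but the remaining elements invert it; compare
\cite{S2}.

\begin{definition}
Let $\Rep_\eps(n,k)$ be the space of maps $\rho$ from $\Gamma'$ to the
isometries of $\C^n$ such that $\rho(\gamma)$ is linear if $\xi(\gamma)=0$ and
antilinear if $\xi(\gamma)=1$, and
$$
\rho(\gamma)\rho(\gamma')=\eps^{\xi(\gamma)\xi(\gamma')}\rho(\gamma\gamma'),
\qquad \rho(c)=e^{\pi ik/n}.
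$$
These are the \emph{real} ($\eps=1$) and \emph{quaternionic} ($\eps=-1$)
\emph{unitary representations}. Two of them are \emph{equivalent} if they are
conjugate under $\U_n$.
\end{definition}

One may equally use $\Gamma^\circ$ in this definition: an antilinear map
conjugates $e^{\pi i\mu}$ to its inverse, so the extra relations hold
automatically. As $\Gamma^\circ$ is finitely generated, $\Rep_\eps(n,k)$ is a
compact metrisable space.

\subsection{Representations and projectively flat bundles}

There is a real one--form $\alpha$ on $Y$ such that
$$
d\alpha=\omega,\qquad\sigma^*\alpha=-\alpha,\qquad
\alpha+\tfrac12d\theta\ \text{ extends smoothly over }p.
$$
To find it, take $\alpha_0$ with $\sigma^*\alpha_0=-\alpha_0$, equal to
$-\frac12d\theta$ near $p$. Stokes' theorem gives $\int_Y d\alpha_0=2\pi$, so
$\omega-d\alpha_0=d\beta$ with $\beta$ smooth on $X$. Then
$\alpha=\alpha_0+\frac12(\beta-\sigma^*\beta)$ will do.

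\begin{prop}\label{holonomy}
There is a natural bijection $\rho\mapsto E_\rho$ from $\Rep_\eps(n,k)/\U_n$ to
the set of isometric isomorphism classes of $\eps$--bundles of rank $n$ and
degree $k$ equipped with an invariant Einstein metric.
\end{prop}

\begin{proof}
Given $\rho$, let $V=(\widetilde Y\times\C^n)/\ker\xi$, with its flat unitary
connection $\nabla^\circ$. For any $\gamma$ with $\xi(\gamma)=1$, put
$\tau[y,v]=[\gamma y,\rho(\gamma)v]$. This is well defined and independent of
$\gamma$. It preserves the metric and $\nabla^\circ$, and $\tau^2=\eps$.

Let $(v_j)$ be the standard basis of $\C^n$. Since $\rho(c)=e^{\pi i\mu}$, the
unitary frame $e_j=e^{-i\mu\theta/2}[y,v_j]$ is single--valued on the punctured
disk. Extend $V$ over $p$ by this frame, and over $\sigma(p)$ by its image under
$\tau$. The connection $\nabla=\nabla^\circ-i\mu\alpha$ is unitary and
$\tau$--invariant. Its matrix in the frame $(e_j)$ is
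$-i\mu(\alpha+\frac12d\theta)$, so it is smooth on $X$, and its curvature
satisfies $iF=\mu\omega$. Thus $\nabla^{0,1}$ defines an $\eps$--bundle $E_\rho$
of degree $n\mu=k$ with an invariant Einstein metric.

Conversely, let $\nabla$ be the Chern connection of an invariant Einstein
metric. Then $\nabla^\circ=\nabla+i\mu\alpha$ is flat, unitary and invariant
over $Y$. On the $n$--dimensional Hermitian space of its parallel sections $s$
over $\widetilde Y$, set
$$
\rho(\gamma)s=\tau^{\xi(\gamma)}\circ s\circ\gamma^{-1}.
$$
The multiplication rule follows from $\tau^2=\eps$. The connection
$\nabla+i\mu(\alpha+\frac12d\theta)$ is smooth and flat on the whole disk about
$p$. If $(e_j)$ is a parallel unitary frame for it, the sections
$e^{i\mu\theta/2}e_j$ are $\nabla^\circ$--parallel. Hence
$\rho(c)=e^{\pi i\mu}$, and the first construction recovers the given bundle,
including its extension over the punctures. The two constructions are therefore
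mutually inverse, a change of orthonormal basis of parallel sections
corresponding to conjugation by $\U_n$.
\end{proof}

Both constructions work in families. For the second, this is the smooth
dependence of parallel transport on parameters. For the first, cover $X$ by
finitely many disks carrying the frames used above. The transition matrices and
the matrices of $\tau$ and $\nabla$ are smooth functions of the point and of
finitely many $\rho(\gamma)$. Identify the corresponding frames of $E_{\rho_0}$
and $E_\rho$, patch these identifications by a partition of unity to a map $g$,
and replace $g$ by $\frac12(g+\tau^{-1}g\tau)$. The result commutes with $\tau$
and is the identity for $\rho=\rho_0$, so it is invertible for nearby $\rho$.
Thus, near $\rho_0$, the bundle $E_\rho$ is given by an operator $D_\rho$ on the
fixed pair $(E_{\rho_0},\tau)$. It depends continuously on $\rho$, and smoothly
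along smooth families.

\section{Subharmonic functions and Einstein metrics}

In this section $E$ is a holomorphic bundle of positive rank and slope $\mu$.

\subsection{A linear inequality}

For a complex bundle $W$, let $\Herm(W)$ be the real bundle of Hermitian forms
on $W$. Its dual is $\Herm(W^*)$. The positive semidefinite elements of the dual
are the sums $P=\sum e_a\otimes\bar e_a$ with $e_a\in W$, and the pairing is
$\langle q,P\rangle=\sum q(e_a,e_a)$. A distributional section of $\Herm(W)$ is
said to be $\geq0$ if it is non--negative on all smooth positive semidefinite
test sections.

Let $J$ be the bundle of one--jets of holomorphic sections of $E$. For any
smooth section $h$ of $\Herm(E)$, positive or not, the expression
$$
Q(h)(j^1s,j^1s)=\Delta h(s,s)+\mu h(s,s)
$$
depends at each point only on the one--jet $j^1s=(s,s_z)$ of the holomorphic
section $s$. It defines a \emph{linear} differential operator $Q$ from
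$\Herm(E)$ to $\Herm(J)$. In terms of the weighted matrix, put
$$
L(H)=\begin{pmatrix}H_{z\zb}&H_\zb\\H_z&H\end{pmatrix}.
$$
By the product rule, the value of the form $L(H)$ on $(v,w)$ is
$e^{\mu\phi}\phi_{z\zb}$ times the value of $Q(h)$ on the jet
$(v,w+\mu\phi_zv)$. So $Q(h)\geq0$ is locally equivalent to $L(H)\geq0$, for
distributions as well.

\begin{definition}
A \emph{subsolution} is a distributional section $h$ of $\Herm(E)$ with
$Q(h)\geq0$.
\end{definition}

Since $R(H)$ is the Schur complement of $H$ in $L(H)$, a smooth metric is a
subsolution exactly when $R(H)\geq0$, that is, when $K_h\leq\mu$.

\begin{lem}\label{exist}
Every bundle of slope $\mu$ has a non--zero subsolution.
\end{lem}

\begin{proof}
Let $Q^t$ be the formal transpose of $Q$, and let $P$ be a smooth positive
definite section of $\Herm(J^*)$. We claim that $Q^tP$ is not everywhere
negative definite.

The projection $J\to E$ takes $P$ to a metric on $E^*$; let $h$ be the dual
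metric on $E$. At a point, write $P=\sum e_a\otimes\bar e_a$, and let $v_a\in E$
be the image of $e_a$. Then $\sum v_av_a^*=h^{-1}$, so
$\sum h(Tv_a,v_a)=\tr T$ for every endomorphism $T$. Dropping the term
$|\nabla s|^2$ in \eqref{bochner} gives
$\langle Q(h),P\rangle\geq\tr(\mu-K_h)$. Therefore
$$
\int_X\langle h,Q^tP\rangle\,\omega=\int_X\langle Q(h),P\rangle\,\omega
\geq\int_X\tr(\mu-K_h)\,\omega=0,
$$
which proves the claim.

In the Banach space of continuous sections of $\Herm(E^*)$, the convex cone of
all such $Q^tP$ is thus disjoint from the open convex cone of negative definite
sections. By the Hahn--Banach theorem, some non--zero continuous linear
functional is non--negative on every $Q^tP$. By continuity it is also
non--negative when $P$ is only semidefinite. This functional is a subsolution.
\end{proof}

\subsection{The kernel of a subsolution}

We use the following classical facts on a disk \cite[Chapter III]{Ho}.
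\begin{itemize}
\item A real distribution $u$ with $u_{z\zb}\geq0$ is a subharmonic function.
It is locally bounded above, its first derivatives are locally integrable, and
its convolutions $u*\eta_\delta$ with a radial mollifier decrease to it as
$\delta\downarrow0$.
\item A decreasing limit of subharmonic functions is either identically
$-\infty$, or subharmonic and locally integrable.
\item A subharmonic function is locally the sum of a harmonic function and the
potential $\int\log|z-w|\,d\nu(w)$ of its Riesz measure.
\end{itemize}

Let $H$ be the weighted matrix of a subsolution. As $H\geq0$ and
$H_{z\zb}\geq0$, each $v^*Hv$, with $v$ constant, is a non--negative subharmonic
function. Hence $H$ is a locally bounded function, and on smaller disks the
smooth positive definite matrices
$$
H_\delta=H*\eta_\delta+\delta\,\mathrm{Id}
$$
decrease to $H$. Since $L$ has constant coefficients, $L(H_\delta)\geq0$, and so
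$R(H_\delta)\geq0$. By \eqref{curv} and \eqref{gauss}, the logarithm of every
principal minor of $H_\delta$ is subharmonic. Consequently each principal minor
of $H$ either vanishes identically, or has a locally integrable subharmonic
logarithm.

\begin{lem}\label{kernel}
The kernel of a subsolution coincides almost everywhere with a holomorphic
subbundle $N\subset E$.
\end{lem}

\begin{proof}
Holomorphic subbundles which agree almost everywhere are equal, so it suffices
to work near the centre of a disk. Let $r$ be the largest size of a principal
minor of $H$ which does not vanish identically. Then $H$ has rank $r$ almost
everywhere, and we may assume $0<r<\rk E$. Order the frame so that this minor is
$\det A$, in the notation of \eqref{blocks}, and put $u=\log\det A$. Almost
everywhere, $S=0$ and $\ker H=\{(-fy,y)\}$. We shall show that $f$ is
meromorphic.

First, $|z|^{2m}e^{-u}$ is integrable near $0$ for some integer $m\geq0$. (This
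is the one--variable case of a lemma of Skoda.) On a small enough disk,
$$
u=a\log|z|+\int\log|z-w|\,d\nu(w)+\text{a harmonic function},
$$
where $\nu$, the Riesz measure of the punctured disk, has mass $b\leq1$. If
$b>0$, Jensen's inequality gives
$$
\exp\Big(-\int\log|z-w|\,d\nu(w)\Big)\leq\frac1b\int|z-w|^{-b}\,d\nu(w),
$$
and the right side is locally integrable in $z$. So any $m\geq a/2$ will do.

Let $A_\delta,C_\delta,f_\delta,S_\delta$ and $u_\delta=\log\det A_\delta$ be
formed from $H_\delta$. We work on a smaller disk, and write $M$ for constants
independent of $\delta$. The matrices $H_\delta$ are uniformly bounded,
$\det A_\delta\geq e^u$, and
$f_\delta^*A_\delta f_\delta+S_\delta=C_\delta$. Hence
$$
\|S_\delta\|\leq M,\qquad\|A_\delta^{-1}\|\leq Me^{-u},\qquad
\|f_\delta\|^2\leq Me^{-u}.
$$
Also $f_\delta\to f$ and $S_\delta\to0$ almost everywhere. In particular,
$z^mf_\delta\to z^mf$ in $L^2$. Equation \eqref{gauss} gives
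$$
\|(f_\delta)_\zb\|^2\leq Me^{-u}\,\|S_\delta\|\,(u_\delta)_{z\zb},
$$
and so, by the Cauchy--Schwarz inequality,
$$
\Big(\int\|(z^mf_\delta)_\zb\|\Big)^2\leq
M\int|z|^{2m}e^{-u}\|S_\delta\|\ \cdot\int(u_\delta)_{z\zb}.
$$
The first integral on the right tends to zero by dominated convergence. The
second stays bounded, since the non--negative functions $(u_\delta)_{z\zb}$
converge as distributions on a larger disk. Thus $(z^mf)_\zb=0$, and $z^mf$ is
holomorphic by Weyl's lemma. The subspaces $\{(-fy,y)\}$ therefore define a
meromorphic map from the disk to a Grassmannian, and such a map extends
holomorphically over $0$.
\end{proof}

\subsection{Stability}

\begin{prop}\label{stable}
If $E$ is stable, every non--zero subsolution $h$ is a smooth Einstein metric.
\end{prop}

\begin{proof}
Let $N\neq E$ be the subbundle of Lemma \ref{kernel}. In a holomorphic frame
whose last vectors span $N$, we have $H=\mathrm{diag}(A,0)$. Here $A$ is the
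weighted matrix of the measurable metric induced on $E/N$, and $\log\det A$ is
subharmonic and locally integrable. By \eqref{degree},
$$
0\leq\int_Xi\partial\db\log\det A=2\pi\big(\mu\rk(E/N)-\deg(E/N)\big).
$$
Stability forces $N=0$. The right side is then zero, so $\log\det H$ is
harmonic.

It follows that $H_\delta$ and $H_\delta^{-1}$ are locally bounded, uniformly in
$\delta$. The non--negative functions
$\tr(H_\delta^{-1}R(H_\delta))=(\log\det H_\delta)_{z\zb}$ tend to zero as
distributions, hence in $L^1_{\rm loc}$. As $R(H_\delta)\geq0$, we deduce that
$$
\big(H_\delta^{-1}(H_\delta)_z\big)_\zb=H_\delta^{-1}R(H_\delta)
\longrightarrow0\quad\text{in }L^1_{\rm loc}.
$$
On the other hand, $(H_\delta)_z\to H_z$ in $L^1_{\rm loc}$ and
$H_\delta^{-1}\to H^{-1}$ pointwise and boundedly, so that
$H_\delta^{-1}(H_\delta)_z$ tends to $\Theta=H^{-1}H_z$ in $L^1_{\rm loc}$. By
Weyl's lemma, $\Theta$ is holomorphic. The equations $H_z=H\Theta$ and
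$H_\zb=\Theta^*H$ now show inductively that all derivatives of $H$ are locally
bounded. So $H$ is smooth and positive definite, and $\Theta_\zb=0$ is the
Einstein equation, by \eqref{curv}.
\end{proof}

Lemma \ref{exist} and Proposition \ref{stable} together prove the existence part
of the classical theorem of Narasimhan and Seshadri. The involution costs only
one more use of linearity.

\begin{prop}\label{invariant}
Every polystable $\eps$--bundle of slope $\mu$ has a $\tau$--invariant Einstein
metric.
\end{prop}

\begin{proof}
Each stable summand has an Einstein metric; let $h$ be their orthogonal sum.
Define $h'$ by $h'(v,v)=h(\tau v,\tau v)$. If $s$ is a local holomorphic
section, so is $s'=\tau\circ s\circ\sigma$, and $h'(s,s)=h(s',s')\circ\sigma$.
Since $\Delta$ commutes with $\sigma^*$, the metric $h'$ is a subsolution. Hence
so is $h+h'$, which is invariant because $\tau^2=\pm1$. The endomorphism
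$\mu-K_{h+h'}$ is thus non--negative, and its trace has integral zero. It
therefore vanishes.
\end{proof}

\section{The moduli spaces}

We now have a bijection between representations and polystable bundles. Two
lemmas show that it respects the topology and the smooth structure. All
polystable bundles in this section have slope $\mu$.

\subsection{Limits of isomorphic bundles}

The first lemma is an analytic form of the separatedness of the moduli space;
compare \cite{Ln}.

\begin{lem}\label{limits}
Let $D_j\to D$ and $D'_j\to D'$ be convergent sequences of operators on
$(E,\tau)$ and $(E',\tau')$, with $D$ and $D'$ polystable. If $D_j$ and $D'_j$
define isomorphic $\eps$--bundles for every $j$, then so do $D$ and $D'$.
\end{lem}

\begin{proof}
We use induction on the rank. Choose invariant Einstein metrics for $D$ and
$D'$. Let $g_j$ be isomorphisms with $D'_jg_j=g_jD_j$, scaled by positive
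numbers to have $L^2$ norm one. By the elliptic estimates for $\db$, a
subsequence converges smoothly to a non--zero holomorphic map
$g:(E,D)\to(E',D')$ with $g\tau=\tau'g$. It is parallel, by Proposition
\ref{easy}. We thus have orthogonal splittings $E=I\oplus N$ and
$E'=I'\oplus N'$ into Einstein $\eps$--bundles, where $N=\ker g$ and
$g:I\to I'$ is an isomorphism. If $N=0$ we are done.

Otherwise, for large $j$ the block $a_j:I\to I'$ of $g_j$ is invertible, and
Gaussian elimination gives
$$
g_j=\begin{pmatrix}1&0\\x_j&1\end{pmatrix}
\begin{pmatrix}a_j&0\\0&b_j\end{pmatrix}
\begin{pmatrix}1&y_j\\0&1\end{pmatrix},\qquad x_j,y_j\longrightarrow0.
$$
All three factors respect the real or quaternionic structures. Conjugating $D_j$
and $D'_j$ by the outer factors does not change their limits, so we may suppose
that $g_j=a_j\oplus b_j$. The isomorphism $b_j:N\to N'$ then intertwines the
lower right blocks of $D_j$ and $D'_j$. These are operators on $N$ and $N'$,
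converging to the polystable operators $D|_N$ and $D'|_{N'}$. By induction
$N\simeq N'$, and so $E\simeq E'$.
\end{proof}

\subsection{Smooth families}

The second lemma is the usual application of the implicit function theorem;
compare \cite{BS}.

\begin{lem}\label{smooth}
Let $D_t$ be a smooth family of polystable operators on $(E,\tau)$, with $t$
near $0$ in a Euclidean space and $\dim\End(E,D_t)$ constant. Let $h$ be an
invariant Einstein metric for $D_0$. For small $t$ there is a smooth family of
automorphisms $g_t$ of the smooth pair $(E,\tau)$ such that $h$ is Einstein for
$g_tD_tg_t^{-1}$.
\end{lem}

\begin{proof}
Let $\mathcal H^l$ be the space of self--adjoint endomorphisms of H\"older class
$C^{l,1/2}$ which commute with $\tau$. For $a\in\mathcal H^2$, let
$\Phi(t,a)\in\mathcal H^0$ be $K_h-\mu$, computed for the operator
$e^aD_te^{-a}$. The derivative of $\Phi$ in $a$ at $(0,0)$ is a non--zero
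multiple of the Laplacian of the flat unitary bundle $E\otimes E^*$. Its kernel
is the space $Z\subset\End(E,D_0)$ of parallel elements of $\mathcal H^2$, and
its image is the $L^2$--orthogonal complement of $Z$. The implicit function
theorem gives $a_t\perp Z$, smooth in $t$, with $a_0=0$ and $\Phi(t,a_t)\in Z$.
By elliptic regularity, $a_t$ is smooth jointly in $t$ and the point of $X$. Put
$g_t=e^{a_t}$ and $D'_t=g_tD_tg_t^{-1}$.

For $b\in\End(E,D'_t)$, the integral $\int_X\tr(b(K_h-\mu))\,\omega$ does not
depend on the metric, since a change of metric changes the curvature by a
$\db$--exact form. It vanishes, because $(E,D'_t)$ has an Einstein metric. So
$\Phi(t,a_t)$ is orthogonal to $\End(E,D'_t)$. These spaces are kernels of
constant dimension of a continuous family of elliptic operators, and hence vary
continuously. For small $t$, no non--zero element of $\End(E,D_0)$ is orthogonal
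to $\End(E,D'_t)$. Thus $\Phi(t,a_t)=0$.
\end{proof}

\subsection{The correspondence}

The spaces to be compared are singular in general, so the word
``diffeomorphism'' needs a comment. By Proposition \ref{easy}, $\End(E_\rho)$ is
the commutant of $\rho(\ker\xi)$. We divide both spaces into \emph{strata}
according to the dimension of this algebra. A map from a manifold to a stratum
is \emph{smooth} if it is locally given by a smooth family of representations,
or of operators. A bijection of strata is a \emph{diffeomorphism} if it and its
inverse preserve smooth maps.

The stratum on which the algebra is $\C$ consists of the stable bundles on one
side, and of the representations irreducible on $\ker\xi$ on the other. Here the
definition gives the usual manifold structures, whose charts are local slices
for the group actions. When $n$ and $k$ are coprime, this stratum is the whole
space.

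\begin{thm}[Biswas--Huisman--Hurtubise]\label{main}
The map $\rho\mapsto E_\rho$ is a homeomorphism
$$
\Rep_\eps(n,k)/\U_n\longrightarrow\M_\eps(n,k)
$$
from the classes of real (respectively, quaternionic) unitary representations of
$\Gamma'$ with $\rho(c)=e^{\pi ik/n}$ onto the moduli space of polystable real
(respectively, quaternionic) bundles of rank $n$ and degree $k$. It is a
diffeomorphism on every stratum, and in particular on the stable locus.
\end{thm}

\begin{proof}
By Propositions \ref{easy} and \ref{holonomy}, the map is well defined and
injective. By Proposition \ref{invariant}, it is surjective. The operators
$D_\rho$ of Section 3 show that it is continuous and preserves smooth maps.

For the continuity of the inverse, let $D_j\to D$ be polystable operators,
corresponding to representations $\rho_j$ and $\rho$. Every subsequence of
$(\rho_j)$ has a further subsequence converging to some $\rho'$, and along it
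$D_{\rho_j}\to D_{\rho'}$. Lemma \ref{limits} gives $E_{\rho'}\simeq E_\rho$, so
$\rho'$ is equivalent to $\rho$. Hence $[\rho_j]\to[\rho]$.

Finally, by Lemma \ref{smooth}, a smooth family of operators within a stratum is
locally isomorphic to a smooth family for which one fixed invariant metric is
Einstein. Its holonomy representations form a smooth family, so the inverse
preserves smooth maps as well.
\end{proof}

\end{document}
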